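\documentclass{article}
\usepackage{latexsym,amsmath,amsfonts}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newcommand{\separate}{\par\medskip\noindent}
\newcommand{\newsection}{\separate\refstepcounter{subsection}%
  {\large\bf\thesubsection\kern.3em}}
\newcommand{\head}[1]{\separate{\large\bf #1:\kern.3em}}
\newcommand{\Proof}[1]{\separate\underline{Proof#1:}\kern1em}
\newcommand{\QED}{\hfill$\Box$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FD}{\mathcal{D}}
\newcommand{\SL}{\mathbf{SL}(2,\C)}
\newcommand{\SU}{\mathbf{SU}(2)}
\newcommand{\inv}{^{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tmatrix}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
{\LARGE A short proof of the triviality of the dressing isotropy\\[1mm]
for surfaces of constant mean curvature with umbilics}

\vskip6mm
Claude. Autonomous unpublished manuscript
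\end{center}

\section{Introduction}

Dressing originates in soliton theory~\cite{ZaSh}, where it produces new
solutions from known ones. For surfaces of constant mean curvature (CMC
surfaces) it takes the form of a loop group action on extended
frames~\cite{DoWu,BuPe}. The orbit of the standard cylinder contains all CMC
tori, and the isotropy groups along this orbit are infinite dimensional.

Dorfmeister and Haak~\cite{DoHa:dress} discovered that a single umbilic
changes the picture: a CMC immersion which has an umbilic, and is not part of
a round sphere, has trivial isotropy group. Their theorem is what determines
the monodromy of a dressed surface with umbilics, and it is quoted for this
purpose by Dorfmeister and Kilian~\cite{DoKi}.

The proof in~\cite{DoHa:dress} works with the meromorphic potential of the
DPW method~\cite{DoPeWu}. An element of the isotropy group gives a
meromorphic gauge transformation of the potential. One entry of this gauge is
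shown to solve a third order differential equation, and the resulting
recursion for its coefficients in the loop parameter $\lambda$ is used to
bound their pole orders. Zeroes and poles of the potential at the umbilic form
a separate case, which is reduced to the first by a normalization result
from~\cite{DoHa:mero}. We know of no other proof in the literature.
Dorfmeister and Rossman~\cite{DoRo}, who treat a particular singular
potential, also go through the third order equation.

In this note we prove the theorem, as Theorem~\ref{mainresult}, by comparing
two coefficients. We work with the extended frame $F$, which has no
singularities. If $h$ lies in the isotropy group, then the trace free part of
$F\inv hF$ is a power series in $\lambda$, and its determinant is the same at
all points of the surface. Its lowest coefficient is a continuous multiple
$\varphi A$ of the $\lambda\inv$-coefficient $A$ of $F\inv F_z$. Hence
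$\varphi^2E$ is constant, where $E\,dz^2$ is the Hopf differential, and one
zero of $E$ forces $\varphi\equiv0$. The meromorphic potential, the third
order equation, the pole estimates and the normalization result are not
needed.

Two ideas are borrowed. Passing to the lowest nonvanishing
$\lambda$-coefficient is the first step in~\cite{DoHa:dress}, and the
constancy of $\varphi^2E$ has a meromorphic counterpart there. In that setting
the factor corresponding to $\varphi$ might have a pole at the umbilic, and
most of the work goes into excluding this. The use of the spectral invariants
of a Lax equation is standard for polynomial Killing fields, which go back
to~\cite{PiSt}. In particular, Burstall and Pedit~\cite[Section~1.3]{BuPe}
observe that for a harmonic map of finite type the matrix $A$ stays in one
conjugacy class, which rules out isolated umbilics. Our contribution is to
apply this reasoning to the isotropy group, in a gauge where the continuity of
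$\varphi$ is automatic.

Section~\ref{action} contains the definitions and the complete proof. In
Section~\ref{applications} we derive the form of the result that is used for
meromorphic potentials, and we show where the hypotheses are needed.

\section{The dressing action}\label{action}

We first fix notation, which is that of~\cite{DoHa:dress}. The proof itself
is in Section~\ref{mainresult}.

\newsection\label{loopgroups}
Fix $0<r\leq1$ and let $C_r$ be the circle $|\lambda|=r$. A continuous scalar
or matrix function $g$ on $C_r$ has coefficients
\begin{equation}\label{coeff}
g_n=\frac1{2\pi i}\oint_{C_r}g(\lambda)\lambda^{-n-1}\,d\lambda,
\qquad n\in\mathbb{Z}.
\end{equation}
We call $g$ {\em positive} if it extends continuously to $|\lambda|\leq r$ and
holomorphically to $|\lambda|<r$. This holds if and only if $g_n=0$ for all
$n<0$, and then $\sum_{n\geq0}g_n\lambda^n$ is the Taylor series of the
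extension.

Let $\Lambda_r\SL_\sigma$ be the group of loops $g:C_r\to\SL$ with
$g(-\lambda)=\sigma_3g(\lambda)\sigma_3$, where
$\sigma_3=\operatorname{diag}(1,-1)$. The loops may be taken smooth or of
class $H^s$, $s>\frac12$, since our arguments use only their continuity. The
positive loops form the subgroup $\Lambda_r^+\SL_\sigma$. The subgroup
$\Lambda_r\SU_\sigma$ consists of the loops which extend holomorphically to
$r<|\lambda|<1/r$ and are unitary on $|\lambda|=1$.

By the Iwasawa decomposition~\cite{Mc,DoPeWu}, each
$g\in\Lambda_r\SL_\sigma$ factors uniquely as
\begin{equation}\label{Iwasawa}
g=g_ug_+,\qquad g_u\in\Lambda_r\SU_\sigma,\quad
g_+\in\Lambda_r^+\SL_\sigma,\quad g_+|_{\lambda=0}\in\mathbf B.
\end{equation}
Here $\mathbf B$ is a fixed solvable complement of $\SU$ in $\SL$, as usual
the upper triangular matrices with positive diagonal. We need~\eqref{Iwasawa}
only to define dressing, and about $\mathbf B$ we need only that
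$-I\notin\mathbf B$.

\newsection\label{frames}
Let $\FD\subset\C$ be a simply connected domain containing $0$, and let
$\Psi:\FD\to\R^3$ be a conformal immersion with constant mean curvature
$H\neq0$, metric $e^u|dz|^2$ and Hopf differential $E\,dz^2$. The function $E$
is holomorphic, and its zeroes are the umbilics. As in~\cite{DoHa:dress}, the
round sphere is excluded throughout, i.e.\ $E\not\equiv0$.

The extended frame of $\Psi$ is a smooth map $F:\FD\times\C^\ast\to\SL$,
holomorphic in $\lambda$, with $F(z,\cdot)\in\Lambda_r\SU_\sigma$ and
$F(0,\lambda)=I$. It is defined by integrating the Gau\ss--Weingarten
equations with the spectral parameter inserted,
see~\cite[Sections~2.1, 2.2]{DoHa:per}. Their $z$-part reads
\begin{equation}\label{frameeq}
F\inv F_z=\lambda\inv A+K,\qquad A=\tmatrix0vw0,
\end{equation}
where $v=-\frac12He^{u/2}$, $w=Ee^{-u/2}$ and $K=\frac14u_z\sigma_3$. All we
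will use is that $A$ and $K$ are smooth and independent of $\lambda$, and that
\begin{equation}\label{Aprop}
v\ \mbox{vanishes nowhere},\qquad\det A=\tfrac12HE.
\end{equation}
These properties persist if $F$ is multiplied on the right by a smooth
diagonal map $\FD\to\SU$, so the choice of tangent frame is irrelevant.

For $h_+\in\Lambda_r^+\SL_\sigma$ the dressed frame $h_+.F$ is the unitary
factor of $h_+F$ in~\eqref{Iwasawa}:
\begin{equation}\label{dressing}
h_+F=(h_+.F)\,q_+,\qquad q_+:\FD\to\Lambda_r^+\SL_\sigma,\quad
q_+|_{\lambda=0}\in\mathbf B.
\end{equation}
The isotropy group of $F$ is
$I(F)=\{h_+\in\Lambda_r^+\SL_\sigma:\ h_+.F=F\}$.

\newsection\label{mainresult}
We can now state the theorem of Dorfmeister and Haak.

\head{Theorem} {\em
Let $\Psi:\FD\to\R^3$ be a conformal CMC immersion with $E\not\equiv0$ and
extended frame $F$, and let $0<r\leq1$. If $E$ has a zero in $\FD$, of any
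order, then $I(F)=\{I\}$.}

\separate
We prove it in a form which does not involve the normalization
in~\eqref{Iwasawa}.

\head{Lemma} {\em
Under the assumptions of the theorem, let $h\in\Lambda_r\SL_\sigma$ be such
that $F\inv hF$ is positive for every $z\in\FD$. Then $h=\pm I$.}

\Proof{}
Put $x=h-\frac12(\tr h)I$ and $X=F\inv xF$. Then $X$ is the trace free part of
$F\inv hF$, so it is positive for every $z$. By~\eqref{coeff}, its
coefficients $X_n(z)$ are trace free and smooth in $z$, and
$(X_z)_n=(X_n)_z$. Since $x$ does not depend on $z$, we have
by~\eqref{frameeq}
\begin{equation}\label{Lax}
X_z=[X,\lambda\inv A+K],\qquad\det X=\det x.
\end{equation}
Suppose that $X\not\equiv0$, and let $N\geq0$ be the least index with
$X_N\not\equiv0$. Take the coefficient of $\lambda^{N-1}$ in the first
equation and the coefficient of $\lambda^{2N}$ in the second. As $X_n\equiv0$
for all $n<N$, we obtain
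\begin{equation}\label{lowest}
[X_N,A]=0,\qquad\det X_N=\kappa,
\end{equation}
where $\kappa=(\det x)_{2N}$ is independent of $z$.

If $X_N=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$, then the
first row of $[X_N,A]$ is $(bw-cv,\ 2av)$. Since $v$ has no zeroes, $a=0$ and
$c=bw/v$. Thus $X_N=\varphi A$, where $\varphi=b/v$ is continuous on all of
$\FD$. By~\eqref{Aprop}, the second equation in~\eqref{lowest} becomes
\begin{equation}\label{key}
\tfrac12H\varphi^2E\equiv\kappa.
\end{equation}
Evaluation at the umbilic gives $\kappa=0$. So $\varphi$ vanishes outside the
isolated zeroes of $E$, and by continuity everywhere. This contradicts
$X_N\not\equiv0$.

Therefore $x=0$, i.e.\ $h$ is scalar. It is continuous with determinant $1$,
so $h=\pm I$.
\QED

\Proof{ of Theorem~\ref{mainresult}}
If $h_+\in I(F)$, then $F\inv h_+F=q_+$ is positive by~\eqref{dressing}. The
lemma gives $h_+=q_+=\pm I$, and the sign is $+$ because
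$q_+|_{\lambda=0}\in\mathbf B$.
\QED

\separate
Since $\FD$ is simply connected, we also recover the preliminary theorem
of~\cite{DoHa:dress} on square roots of $E$:

\head{Corollary} {\em
If $I(F)\neq\{I\}$, then $E$ has no zeroes and is the square of a holomorphic
function on $\FD$.}

\section{Applications}\label{applications}

Nothing in this section is needed for the proof above.

\newsection\label{potentials}
The applications to symmetric surfaces in~\cite[Section~3]{DoHa:dress} use the
theorem on the level of meromorphic potentials. This version follows directly
from Lemma~\ref{mainresult}, by the change of gauge which is used
in~\cite{DoKi} for holomorphic frames.

By~\cite{DoPeWu}, outside a discrete subset of $\FD$ there is a Birkhoff
splitting $F=g_-g_+$. Here $g_+$ takes values in $\Lambda_r^+\SL_\sigma$, and
$g_-$ extends holomorphically to $|\lambda|>r$ with value $I$ at
$\lambda=\infty$. The meromorphic potential is $g_-\inv dg_-$.

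\head{Proposition} {\em
Let $\Psi$ be as in Theorem~\ref{mainresult}, with an umbilic. Let
$\rho,\hat\rho\in\Lambda_r\SL_\sigma$, and assume that on a dense subset of
$\FD$
\begin{equation}\label{twofactors}
\rho\,g_-\,p_+=\hat\rho\,g_-\,\hat p_+
\end{equation}
for some maps $p_+,\hat p_+$ with values in $\Lambda_r^+\SL_\sigma$. Then
$(\hat\rho,\hat p_+)=\pm(\rho,p_+)$.}

\Proof{}
Put $h=\hat\rho\inv\rho$. By~\eqref{twofactors},
$F\inv hF=g_+\inv\hat p_+p_+\inv g_+$ is positive on a dense subset of $\FD$.
The coefficients $(F\inv hF)_n$ are continuous on $\FD$, so those with $n<0$
vanish everywhere. Lemma~\ref{mainresult} gives $\hat\rho=\pm\rho$, and
then~\eqref{twofactors} gives $\hat p_+=\pm p_+$ with the same sign.
\QED

\separate
In particular, $hg_-=g_-p_+$ implies $h=\pm I$. Likewise, for an automorphism
$\gamma$ of $\FD$, a relation $g_-\circ\gamma=\rho\,g_-\,p_+$ determines the
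monodromy $\rho$ up to sign.

\newsection\label{sharp}
Besides the umbilic, the proof of Lemma~\ref{mainresult} uses two facts:
$E\not\equiv0$, and $v$ has no zeroes, i.e.\ $\Psi$ is an immersion. Neither
can be dropped. In the following examples $t\in\C$ is arbitrary.

A round sphere has the extended frame
$$
F=\frac1{\sqrt{1+|z|^2}}\tmatrix1{\lambda\inv z}{-\lambda\bar z}1 .
$$
For $h_+=\left(\begin{smallmatrix}1&t\lambda\\0&1\end{smallmatrix}\right)$ we
find
$$
F\inv h_+F=I+\frac{t\lambda}{1+|z|^2}
\tmatrix{-\lambda\bar z}1{-\lambda^2\bar z^2}{\lambda\bar z}.
$$
This is positive and equals $I$ at $\lambda=0$, so $h_+\in I(F)$.

Next let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The
standard cylinder, composed with $z\mapsto z^2$, has the frame
$F=\exp((\lambda\inv z^2-\lambda\bar z^2)J)$. Here $A=2zJ$, so the Hopf
differential has an isolated zero at the branch point $z=0$. Nevertheless
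$h_+=\exp(t\lambda J)$ commutes with $F$ and therefore lies in $I(F)$.

\head{Remark}
In the second example, with $t\neq0$, the factor $\varphi=t/(2z)$ has a pole
at the branch point, and $\varphi^2E$ is a nonzero constant. For an immersion,
$\varphi=b/v$ cannot have such a pole, and this is the reason for
Theorem~\ref{mainresult}.

\end{document}
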